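\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\vb}{v_{\rm bg}}
\newcommand{\xp}{x_{\rm peak}}
\newcommand{\qe}{\mathsf q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rough soliton gases]{Rough soliton gases: reflectionless limits, the Szeg\H{o} condition, and the peak of a trial soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the soliton gas of the focusing mKdV equation attached to an arbitrary positive measure with compact support in $(0,\infty)$. Each of its local limits is reflectionless on the absolutely continuous spectrum below a cutoff and has no spectrum above it. If the measure lives on an interval and its density is positive almost everywhere, the gas approaches a modulated elliptic wave, uniformly in $x$. This wave has an asymptotic phase along a ray if and only if a Szeg\H{o} integral converges. Finally, the mean velocity of every trial soliton larger than those of the gas obeys the Zakharov--El kinetic equation, and we find the exact size at which its peak stops jumping.
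\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The focusing modified Korteweg--de Vries equation
\begin{equation}\label{mkdv}
q_t+6q^2q_x+q_{xxx}=0
\end{equation}
has the solitons $2\kappa\operatorname{sech}(2\kappa(x-4\kappa^2t-x_0))$, with norming constant $\chi=2\kappa e^{-2\kappa x_0}$. An $N$-soliton solution is encoded by the measure $\sum\chi_j\delta_{\kappa_j}$. Weak limits of these measures attach a solution, a \emph{soliton gas}, to every positive measure $\mu$ with compact support in $(0,\infty)$; see \cite{DZZ,Ryb} for the KdV version. This paper describes the gas at large times when $\mu$ has no regularity.

\medskip\noindent\textbf{Gases with an analytic density.}
The kinetic theory of solitons is due to Zakharov \cite{Zak} and El \cite{El}. Rigorous asymptotics were obtained for KdV in \cite{GGJM}, and for \eqref{mkdv} by Girotti, Grava, Jenkins, McLaughlin and Minakov \cite{G}. For a positive analytic density on $[\eta_1,\eta_2]$, they proved that the gas is a modulated elliptic wave with an explicit phase \cite[Theorem 2.4]{G}. They also showed that a trial soliton whose parameter exceeds an unspecified constant has a continuous peak, whose mean velocity solves the kinetic equation \cite[Theorem 2.7]{G}.

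Later work allows algebraic singularities in the density \cite{ZY}, several bands \cite{WZZ,YGW} and, for the Toda lattice, random data \cite{MP}; see \cite{BBT} for numerics. These papers use Riemann--Hilbert steepest descent and assume that the density is piecewise analytic. In that method the transition regions need a separate analysis, as in \cite{BM}. Continuous norming data have been treated for the Benjamin--Ono equation by other means \cite{PT}.

\medskip\noindent\textbf{Rough gases.}
Our results are modelled on three theorems of spectral theory: Remling's theorem on reflectionless limits \cite{Rem}, which builds on \cite{BP}; Rakhmanov's theorem \cite{Rak}; and the Szeg\H{o}--Widom asymptotics \cite{Wid}. Whether the first has an analogue for time evolutions is discussed in \cite{Rem2}; see also \cite{Kot}. We borrow the Cauchy--Schwarz argument of M\'at\'e, Nevai and Totik \cite{MNT}, the discretization of potentials used for varying weights \cite{Tot}, and the semicontinuity of entropy \cite{KS}. The limiting potential problem is of Lax--Levermore type \cite{LL}. No contour of a Riemann--Hilbert problem is deformed and no parametrix is needed.

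\medskip\noindent\textbf{The peak of a trial soliton.}
Lax \cite{Lax} showed that two colliding KdV solitons merge into one hump only if their sizes differ enough. For \eqref{mkdv} the critical ratio of the parameters is $(3+\sqrt5)/2$ \cite{ANW}. In \cite{G} the peak of a small trial soliton was seen numerically to jump. We locate this transition, using a Darboux transformation.

\section{Statement of the results}

Our main results are the following.
\begin{itemize}
\item A structure theorem for the local limits of an arbitrary gas (Theorem \ref{T1}).
\item Elliptic asymptotics for densities positive almost everywhere (Theorem \ref{T2}), and a necessary and sufficient condition for an asymptotic phase (Theorem \ref{T3}).
\item The kinetic equation for all $\kappa>\eta_2$, and sharp thresholds for the peak (Theorems \ref{T4} and \ref{T5}).
\end{itemize}

Let $\mu\ne0$ be a finite positive measure with compact support $\Sigma\subset(0,\infty)$. Put $\eta_1=\min\Sigma$ and $\eta_2=\max\Sigma$, and write $d\mu=r(k)\,dk/2\pi+d\mu_s$ with $\mu_s$ singular. Let $\theta(z)=xz-4tz^3$, and let $\mathcal K$ be the positive operator on $L^2(\mu)$ with kernel $e^{\theta(k)+\theta(l)}/(k+l)$. The gas is
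\begin{equation}\label{gas}
q=\partial_xw,\qquad w=2\arg\det(1+i\mathcal K)=2\operatorname{tr}\arctan\mathcal K .
\end{equation}
This is the formula of \cite[Theorem 2.1]{G}, with the spectral plane rotated so that the spectrum is real. Let $\sigma_1,\sigma_3$ be the Pauli matrices, $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $e_1=(1,0)^T$. The wave function $\psi=\psi(z;x,t)$ and the spectral matrix $S$ are defined by
\begin{gather}
\psi(z)=e^{\theta(z)}\Big[e_1+J\int\frac{e^{\theta(k)}\psi(k)}{z+k}\,d\mu(k)\Big],\label{psi}\\
S(z)=-\frac{\sigma_1}2+\int\frac{d\Gamma(k)}{k-z}-\int\frac{J\,d\Gamma(k)J^T}{k+z},\qquad d\Gamma=\psi\psi^Td\mu.\label{S}
\end{gather}
Let $t_n\ge0$ and $L_n=|x_n|+t_n\to\infty$. Along a subsequence, $(x_n,t_n)/L_n\to(\hat x,\hat t)$, the translates $q(x_n+\cdot,t_n+\cdot)$ converge in $C^\infty_{\rm loc}$ to some $q_*$, and those of $\Gamma$ converge weakly to some $\Gamma_*$ (Section \ref{s3}). We call this a \emph{local limit}, and define $S_*$ from $\Gamma_*$ by \eqref{S}.

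\begin{theorem}\label{T1}
For every $\mu$ and every local limit there is $\beta\in[0,\infty]$ such that $\Gamma_*$ is supported on $\Sigma\cap[0,\beta]$ and
\[\Re S_*(k+i0)=0\quad\text{for almost every }k\in(0,\beta)\text{ with }r(k)>0.\]
Suppose that $\Sigma$ is a finite union of intervals and $r>0$ a.e.\ on $\Sigma$. Then $\beta$ can be chosen to depend only on $\Sigma$ and $(\hat x,\hat t)$, and $q_*$ is a finite-gap solution: $\prod_j(z^2-b_j^2)^{1/2}S_*(z)$ is a polynomial, where the $b_j$ are the left and right endpoints of the components of $\Sigma\cap[0,\beta]$.
\end{theorem}

The next three theorems assume
\begin{equation}\label{H}
\Sigma=[\eta_1,\eta_2],\qquad \eta_1<\eta_2,\qquad r>0\ \text{ a.e.\ on }\Sigma,
\end{equation}
with $\mu_s$ arbitrary. For $\alpha\in(\eta_1,\eta_2]$ let $m=\eta_1^2/\alpha^2$, and let $K,E,\Pi$ be the complete elliptic integrals with parameter $m$. Let $R(z)=\sqrt{(z^2-\eta_1^2)(z^2-\alpha^2)}\sim z^2$, cut along $\pm[\eta_1,\alpha]$. The elliptic wave
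\[
\qe_\alpha(\xi)=(\alpha+\eta_1)\operatorname{dn}\Big((\alpha+\eta_1)\big(\xi+\tfrac\ell2\big)\,\Big|\,\tfrac{4\alpha\eta_1}{(\alpha+\eta_1)^2}\Big),\qquad \ell=\frac{2K}\alpha,
\]
has period $\ell$, a trough at $\xi=0$, and speed $\vb=2(\eta_1^2+\alpha^2)$. The Whitham speed
\[V(\alpha)=\vb+4(\alpha^2-\eta_1^2)K/E\]
increases strictly from $4\eta_1^2$ to $v_2=V(\eta_2)$ \cite[Theorem 4.2]{G}. Define $\alpha(v)=V^{-1}(v)$ for $4\eta_1^2<v<v_2$, $\alpha(v)=\eta_1$ for smaller $v$, and $\alpha(v)=\eta_2$ for larger $v$. Unless stated otherwise, $\alpha=\alpha(x/t)$.

\begin{theorem}\label{T2}
Assume \eqref{H}. As $|x|+t\to\infty$, uniformly in the half-plane $t\geq0$,
\[q(x,t)=\big|\alpha-\eta_1e^{2iw(x,t)}\big|+o(1).\]
For $x/t\ge4\eta_1^2+\varepsilon$ define $\Xi(x,t)$ by $\int_0^\Xi\qe_\alpha=w(x,t)$. Then, in $C^\infty_{\rm loc}$ with respect to $(y,s)$,
\[q(x+y,t+s)=\qe_\alpha(\Xi+y-\vb s)+o(1).\]
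\end{theorem}

Now fix $\kappa>\eta_2$ and $\chi=2\kappa e^{-2\kappa x_0}$. The gas with a trial soliton is the solution $\tilde q$ attached to $\mu+\chi\delta_\kappa$. To describe it, let $\Psi(z;\xi)$ solve $\Psi_\xi=(z\sigma_3+\qe_\alpha J)\Psi$ with
\[\Psi(z;0)=\frac{(1,\tau)^T}{\sqrt{1-\tau^2}},\qquad\tau(z)=\frac{(\alpha-\eta_1)z}{z^2-\alpha\eta_1+R(z)}.\]
The soliton on the elliptic background is
\[\cQ_\alpha(\xi,\sigma)=-\qe_\alpha(\xi)-\frac{4\kappa\,\phi_1\phi_2}{\phi_1^2+\phi_2^2},\qquad\phi=\Psi(-\kappa;\xi)-e^{2\sigma}J\Psi(\kappa;\xi).\]
Put $r^\sharp(k)=\frac{\kappa-k}{\kappa+k}r(k)$ and
\[
\mathcal S(\alpha)=\int_{\eta_1}^\alpha\frac{|\log r|}{|R|}dk,\quad
\delta[r]=\frac1\pi\int_{\eta_1}^\alpha\frac{\log r}{|R|}dk,\quad
H[r](z)=-\frac{zR(z)}\pi\int_{\eta_1}^\alpha\frac{\log r(k)\,dk}{(z^2-k^2)|R(k)|}.
\]

\begin{theorem}\label{T3}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] Let $\mathcal A\subset(\eta_1,\eta_2]$ be a compact set on which $\mathcal S$ is finite and continuous, for example one point with $\mathcal S(\alpha)<\infty$. As $|x|+t\to\infty$ with $t\geq 0$ and $\alpha(x/t)\in\mathcal A$, uniformly in $x_0\in\R$,
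\begin{align*}
q(x,t)&=\qe_\alpha\big(x-\vb t+\delta[r]\big)+o(1),\\
\tilde q(x,t)&=\cQ_\alpha\big(x-\vb t+\delta[r^\sharp],\ H[r^\sharp](\kappa)-4t\kappa R(\kappa)-\kappa x_0\big)+o(1).
\end{align*}
\item[(b)] Fix $v>4\eta_1^2$ and $\alpha=\alpha(v)$. There is a constant $\delta$ such that
\[q(vt+y,t)-\qe_\alpha(vt+y-\vb t+\delta)\to0\qquad(t\to\infty),\]
locally uniformly in $y$, if and only if $\mathcal S(\alpha)<\infty$.
\end{enumerate}
\end{theorem}

If $\log r\in L^p$ for some $p>2$, every compact $\mathcal A\subset(\eta_1,\eta_2]$ is admissible, so the formulas hold uniformly across the transition ray $x/t=v_2$. Solitons embedded in the band, and $\mu_s$ in general, do not appear in them.

To follow the trial soliton, introduce
\begin{equation}\label{phi}
\gamma(z)=\frac{R(z)}\ell\int_{-\eta_1}^{\eta_1}\frac{d\lambda}{(z-\lambda)|R(\lambda)|},\qquad
\varphi_\alpha(z;x,t)=(x-\vb t)\gamma(z)-4tzR(z).
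\end{equation}
Let $\varphi=\varphi_{\alpha(x/t)}$, with $\varphi=\theta$ when $\alpha=\eta_1$. This is the phase function of \cite[Section 4]{G}, and $\partial_\alpha\varphi_\alpha=0$ at the Whitham value of $\alpha$. Hence the curve $\bar x(t)$ defined by $\varphi(\kappa;\bar x,t)=\kappa x_0$ has velocity
\[\bar v=-\frac{\varphi_t}{\varphi_x}=\vb+\frac{4\kappa R(\kappa)}{\gamma(\kappa)}=\vb+\frac{4\kappa^2K}{\Pi(\eta_1^2/\kappa^2,m)}.\]
Write $\varphi=\theta+\int\log\frac{z-k}{z+k}\,\rho(k)\,dk$ and $v_{\rm group}=-\rho_t/\rho_x$. As shown in \cite[Section 6.1]{G}, the relation $\bar v\varphi_x+\varphi_t=0$ is the kinetic equation
\begin{equation}\label{kin}
\bar v=4\kappa^2+\frac1\kappa\int_{\eta_1}^\alpha\log\frac{\kappa+k}{\kappa-k}\,\big(\bar v-v_{\rm group}(k)\big)\rho_x(k)\,dk .
\end{equation}
Put $T=\ell/(\bar v-\vb)$. Let $\kappa_*(\alpha)$ be the unique root larger than $\alpha+\eta_1$ of
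\begin{equation}\label{cubic}
2\kappa(\kappa-\alpha-\eta_1)^2=\alpha\eta_1(\alpha+\eta_1).
\end{equation}

\begin{theorem}\label{T4}
Assume \eqref{H}, and let $\mathcal V\subset(4\eta_1^2,\infty)$ be compact. Limits are taken as $t\to\infty$, uniformly over all $x_0$ with $\bar x(t)/t\in\mathcal V$, and $\bar v,\vb,T$ are evaluated at $\alpha(\bar x(t)/t)$.
\begin{enumerate}
\item[(i)] For every $\kappa>\eta_2$ there are $\varepsilon,C>0$ with the following property. If $\xp(t)$ maximizes $\tilde q(\cdot,t)$ on $|x-\bar x(t)|\le\varepsilon t$, then $\xp(t)=\bar x(t)+o(t)$, and for every fixed $s$
\[\limsup\,|\xp(t+s)-\xp(t)-\bar vs|\le C.\]
Moreover, $\tilde q(x+\bar vT,t+T)=\tilde q(x,t)+o(1)$ for bounded $x-\xp(t)$.
\item[(ii)] If $\kappa>\kappa_*(\eta_2)$, there is $t_0$ such that for all $x_0$ and all $t\ge t_0$ the global maximum of $\tilde q(\cdot,t)$ is unique and nondegenerate. If $x_0\ll-1$, this holds for all $t\geq0$. Its position is smooth in $t$. In the limit above it is $\xp(t)$, and
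\[\dot x_{\rm peak}>\vb,\qquad\frac{\xp(t+T)-\xp(t)}T=\bar v+o(1).\]
\item[(iii)] If $\eta_2<\kappa<\kappa_*(\eta_2)$, then for every $x_0$, every choice of global maximizer of $\tilde q(\cdot,t)$ is discontinuous at arbitrarily large times.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T5}
Let $\mu$ be arbitrary and $\kappa>\frac{3+\sqrt5}2\eta_2$. For all $x_0,t\in\R$ the global maximum of $\tilde q(\cdot,t)$ is unique and nondegenerate. The constant cannot be lowered.
\end{theorem}

\begin{remark}
Our errors are $o(1)$; for analytic $r$, the rate $O(t^{-1})$ of \cite{G} is stronger where it applies. We do not compute the phases for several bands, and we do not treat anti-solitons or the borderline case $\kappa=\kappa_*(\eta_2)$.
\end{remark}

\noindent\textbf{Outline of the paper.} Section \ref{s3} collects exact identities. Section \ref{s4} obtains the phase function by compactness and proves Theorem \ref{T1}. Section \ref{s5} identifies the elliptic wave and its phase, and Section \ref{s6} treats the trial soliton.

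\section{The Fredholm determinant and its spectral matrix}\label{s3}

On $\Sigma$, equation \eqref{psi} reads $(1-J\mathcal K)\psi=e^\theta e_1$. It is uniquely solvable because $J\mathcal K$ is skew-adjoint. Equivalently, $e^{-\theta}\psi\to e_1$ at infinity and $\psi(z)-J\int\frac{\psi\,d\mu}{z+k}$ is entire. Since $\partial_x\mathcal K=e^\theta\otimes e^\theta$,
\begin{equation}\label{q}
q=2\langle e^\theta,(1+\mathcal K^2)^{-1}e^\theta\rangle=2\int|\psi|^2d\mu=2\lim_{z\to\infty}ze^{-\theta}\psi_2(z).
\end{equation}
The nonzero eigenvalues of $\mathcal K$ are those of the operator on $L^2(0,\infty)$ with kernel $\int e^{2\theta(k)-k(s+s')}d\mu(k)$. By the min--max principle, $w$ increases with $\mu$. The same representation shows that $w$, $\psi$ and their $(x,t)$-derivatives are weakly continuous in $\mu$, for supports in a fixed compact set. For finite $\Sigma$, $q$ is the $N$-soliton solution and $\psi$ is its Jost function \cite[Sections 1 and 3]{G}. By approximation, $q$ always solves \eqref{mkdv}, and
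\begin{equation}\label{lax}
\begin{gathered}
\psi_x=\mathsf L\psi,\qquad\psi_t=\mathsf B\psi,\qquad\mathsf L=z\sigma_3+qJ,\\
\mathsf B=-(4z^3+2zq^2)\sigma_3+2zq_x\sigma_1-(4z^2q+2q^3+q_{xx})J .
\end{gathered}
\end{equation}
As $e^{-\theta}\psi\to e_1$ for $x\to-\infty$, the vector $\psi$ never vanishes.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $\psi(z)\psi(-z)^TJ=S(z)+\frac12J$. Consequently $\det S=-\frac14$, $\psi(z)^T\psi(-z)=1$, and
\[1\le|\psi(z)||\psi(-z)|\le1+C/\dist(z,\pm\Sigma).\]
\item[(b)] $\Im(\bar\psi_1\psi_2)\le0$ for $\Im z>0$. For $z>\eta_2$, $\psi_1(\pm z)>0$ and $\pm\psi_2(\pm z)>0$.
\item[(c)] $0<q\le2\eta_2$, $q_x^2\le q^2(4\eta_2^2-q^2)$ and $q_{xx}\ge-q^3$. All derivatives of $q$ are bounded on $\R^2$.
\item[(d)] $S_{12}(0)=-\frac12\cos2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides in (a) have the same singular parts on $\pm\Sigma$ and the same limit at infinity, so they agree. The constant $C$ is uniform by \eqref{q} and (c).

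From (a) we get $SJ\psi=-\frac12\psi$. Therefore $-\Im(\bar\psi_1\psi_2)=(J\psi)^*(\Im S)J\psi\ge0$ when $\Im z>0$. For $z>\eta_2$, the products $\psi_1(z)\psi_2(-z)=S_{11}$ and $\psi_2(z)\psi_1(-z)=-S_{22}$ do not vanish, and the signs are read off at infinity. This proves (b).

Expanding $\det S=-\frac14$ at infinity and differentiating \eqref{q} gives
\[q_x+iq^2=4\int k(\psi_1+i\psi_2)^2d\mu,\qquad q_{xx}=8\int k^2|\psi|^2d\mu-2q^3.\]
The first identity gives $q_x^2+q^4\le4\eta_2^2q^2$ and, by Cauchy--Schwarz, $q^4\le8q\int k^2|\psi|^2d\mu$. The three inequalities in (c) follow. By \eqref{lax}, every derivative of $q$ is a polynomial in the moments of $\Gamma$, which are bounded.

Finally, \eqref{lax} at $z=0$ gives $\psi(0)=(\cos w,\sin w)^T$, which is (d).
\end{proof}

By (c), and because $\Gamma$ solves linear equations in $x$ and $t$, local limits exist. The identities $\det S=-\frac14$ and $S_x=\mathsf LS+S\mathsf L^T$ pass to the limit, as do the expansions
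\begin{equation}\label{exp}
S_{11}(z)=-S_{22}(-z)=-\frac q{2z}-\frac{q_x}{4z^2}+O(z^{-3}),\qquad S_{12}(z)=-\frac12-\frac{q^2}{4z^2}+O(z^{-4}).
\end{equation}

\medskip\noindent\textbf{Adding the trial soliton.}
Let $d\mu^\sharp=\frac{\kappa-k}{\kappa+k}d\mu$, with gas $p$ and wave function $\psi^\sharp$. Let $q^{\sharp\sharp}$ be the gas of $(\mu^\sharp)^\sharp$. Define $\Theta$ and $\Lambda$ by
\[\phi=\psi^\sharp(-\kappa)-\frac\chi{2\kappa}J\psi^\sharp(\kappa)=|\phi|(\cos\Theta,-\sin\Theta)^T,\qquad\Lambda=\log|\psi^\sharp(\kappa)|-\kappa x_0 .\]
By Lemma \ref{basic}(b), $0<\Theta<\pi/2$.

\begin{lemma}\label{darb}
We have
\begin{equation}\label{D}
\tilde q=2\kappa\sin2\Theta-p,\qquad\Theta_x=\kappa\sin2\Theta-p .
\end{equation}
For $\chi=0$ this formula gives $q$, and then $\psi(\kappa)$ is parallel to $(\cos\Theta,\sin\Theta)^T$. Uniformly in $(x,t,x_0)$,
\begin{equation}\label{tails}
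\tilde q=q+O(e^{2\Lambda}),\qquad\tilde q=q^{\sharp\sharp}+O(e^{-2\Lambda}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf R$ be the orthogonal reflection fixing $\phi$, and put
\[\tilde\psi(z)=\sigma_3\frac{z+\kappa\mathsf R}{z+\kappa}\psi^\sharp(z).\]
Both $\mathsf R$ and $\sigma_3$ anticommute with $J$. Hence $\tilde\psi-J\int\frac{\tilde\psi\,d\mu}{z+k}$ is analytic on $-\Sigma$. Also $(1-\mathsf R)\phi=0$ implies that the residue at $-\kappa$ is $\chi J\tilde\psi(\kappa)$. So $\tilde\psi$ is the wave function of $\mu+\chi\delta_\kappa$. Now \eqref{D} follows from \eqref{q} and from $\phi_x=(-\kappa\sigma_3+pJ)\phi$. Note that $\tilde\psi(\kappa)$ is parallel to $\sigma_3\phi$.

Let $\omega$ be the polar angle of $\psi^\sharp(\kappa)$. The case $\chi=0$, applied to $\mu^\sharp$, gives $q^{\sharp\sharp}=2\kappa\sin2\omega-p$. This is \eqref{D} with $\phi=-J\psi^\sharp(\kappa)$, for which $\Theta=\frac\pi2-\omega$. By Lemma \ref{basic}(a), the ratio of the lengths of the two terms of $\phi$ is comparable to $e^{2\Lambda}$. This proves \eqref{tails}.
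\end{proof}

\section{The limiting potential and proof of Theorem \ref{T1}}\label{s4}

Fix a local limit. Write $\psi_n=\psi(\cdot\,;x_n,t_n)$, $\hat\theta=\hat xz-4\hat tz^3$, $\Hp=\{\Re z>0\}$ and $G(z,s)=\log\left|\frac{z+s}{z-s}\right|$.

By \eqref{lax} and Lemma \ref{basic}(c), the subharmonic functions $u_n=L_n^{-1}\log|\psi_n|$ are locally uniformly bounded off $-\Sigma$. We use standard facts from \cite[Section 3.2]{Hor}. A subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $U$. Integrals of $u_n$ over real intervals converge to those of $U$. Finally, $\limsup\max_F(u_n-f)\le\max_F(U-f)$ for compact $F$ and continuous $f$ (Hartogs' lemma). Bounded shifts of $(x_n,t_n)$ do not change $U$.

Put $M(z)=\int\frac{d\mu(k)}{k-z}$. By \eqref{psi}, the function
\begin{equation}\label{circ}
\psi_n^\circ(z)=\psi_n(-z)-M(z)J\psi_n(z)
\end{equation}
is analytic in $\Hp$, real on $(0,\infty)$, and $O(e^{CL_n})$ on compact sets. It satisfies $\psi_n^T\psi_n^\circ=1$.

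\subsection{The cutoff}

\begin{lemma}\label{pot}
The convergence $u_n\to U$ is locally uniform off $\pm\Sigma$. There are $\beta\in[0,\infty]$ and a positive measure $\rho$ on $\Sigma\cap[0,\beta]$ such that
\[U=\Re\hat\theta-\int G(\cdot,s)\,d\rho(s)\ \text{ in }\Hp,\qquad\{k>0:U(k)<0\}=(\beta,\infty).\]
Moreover, $U(k+iy)>0$ for $0<k\le\beta$ and $y>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a), $U$ is odd, hence harmonic off $\pm\Sigma$. Hartogs' lemma and $u_n(z)\ge-u_n(-z)$ give the uniform convergence. Near infinity $U-\Re\hat\theta$ is odd and, by the maximum principle, bounded above, so it tends to $0$. It also vanishes on $i\R$. The Riesz representation gives the formula, with $\rho$ on $\Sigma$.

Suppose $U(k_0)<0$ with $k_0>0$. On a disc around $k_0$, $\psi_n$ is exponentially small. By \eqref{circ}, the subharmonic functions $L_n^{-1}\log|\psi_n^\circ|$ then tend to $-U$ at the nonreal points of the disc. So $-U$ is subharmonic there too, and $k_0\notin\supp\rho$.

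We have
\[\frac{G(k,s)}k=\int_0^s\frac{2\,du}{k^2-u^2}\quad(k>s),\qquad\frac{G(k,s)}k=\int_s^\infty\frac{2\,du}{u^2-k^2}\quad(k<s).\]
Thus $U(k)/k$ is concave in $k^2$ on every interval free of $\rho$, and nonincreasing to the left of $\supp\rho$. It is continuous up to the positive ends of such an interval, by monotone convergence. Therefore the open set $\{k>0:U<0\}$ has no bounded component, so it has the form $(\beta,\infty)$.

Finally, $\Re\hat\theta(k+iy)$ and $-G(k+iy,s)$ are nondecreasing in $y>0$. The increase of $U$ is strict unless $\hat t=0$ and $\rho=0$, in which case $U=\pm\Re z$.
\end{proof}

\subsection{Recovering the measure from the wave function}

For $\Im\zeta>0$ put $\cE_n=\zeta\psi_{n,1}-\psi_{n,2}$. By Lemma \ref{basic}(b),
\begin{equation}\label{chord}
|\cE_n(z)|\ge c(\zeta)|\psi_n(z)|,\qquad z\in\Hp,\ \Im z\ge0,
\end{equation}
with $c(\zeta)$ bounded below for $\zeta$ in compact sets.

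\begin{lemma}\label{BS}
Against test functions in $C_c(0,\beta)$,
\[\frac{\Im\zeta}\pi\,\frac{dk}{|\cE_n(k)|^2}\longrightarrow d\mu .\]
The same holds for continuous functions $\zeta=\zeta_n(k)$ converging uniformly, near the support of the test function, to a limit with $\Im\zeta>0$.
\end{lemma}

\begin{proof}
Let $M_n=-(\psi^\circ_{n,1}+\zeta\psi^\circ_{n,2})/\cE_n$. It is analytic in $\Hp\cap\{\Im z\ge0\}$, and $\Im M_n=\Im\zeta/|\cE_n|^2$ on the real axis. By \eqref{circ} and \eqref{chord},
\[|M_n(z)-M(z)|\le C|\psi_n(-z)|/|\psi_n(z)|.\]
Let $0\le f\in C_c(0,\beta)$. Choose a compact interval $I\subset(0,\beta)$ containing $\supp f$, with ends at distance at least $d>0$ from it. On the rectangle $I\times[0,1]$ we have $|M_n|\le e^{C_0L_n}$. Put $N=4(C_0+1)L_n/d^2$ and
\[f_N(z)=\sqrt{N/\pi}\int f(s)e^{-N(z-s)^2}ds,\qquad|f_N(k+iy)|\le C\sqrt N\,e^{N(y^2-\dist(k,\supp f)^2)}.\]
By Lemma \ref{pot} and Hopf's lemma, $U(k+iy)\ge cy$ for $k\in I$ and small $y>0$. So we can fix $y_0<\min(1,d/2)$ with $(N/L_n)y_0^2<\min_IU(\cdot+iy_0)$.

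Move the integral $\int_If_NM_n\,dk$ to the other three sides of $I\times[0,y_0]$. The vertical sides contribute $o(1)$ by the choice of $N$. On the top, $|M_n-M|\le e^{-2L_nU+o(L_n)}$, so replacing $M_n$ by $M$ costs $o(1)$. Extending the top to the line $\R+iy_0$ also costs $o(1)$. Hence
\[\int_If_N\Im M_n\,dk=\Im\int_{\R+iy_0}f_NM\,dz+o(1)=\pi\int f_N\,d\mu+o(1).\]
Since $f_N\ge0$ and $f_N\to f$ uniformly, the measures $\Im M_n\,dk$ are locally bounded on $(0,\beta)$. We may therefore replace $f_N$ by $f$. The case of variable $\zeta$ follows because, by \eqref{chord}, $\log|\cE_n|$ is locally Lipschitz in $\zeta$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
On compact subsets of $(\beta,\infty)$, $\psi_n$ is exponentially small, so $\Gamma_*$ vanishes there.

Let $\Sigma_{\rm ac}\subset\{0<r<\infty\}$ be a Borel set carrying $r\,dk$, with $\mu_s(\Sigma_{\rm ac})=0$. Let $I\subset(0,\beta)$ be a compact interval, $0\le f\in C_c(0,\beta)$ and $\mathbf c=(\zeta,-1)^T$. By Cauchy--Schwarz and Lemma \ref{BS},
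\[\Big(\int_If\sqrt{\tfrac r{2\pi}}\,dk\Big)^2\le\limsup\int\frac{f^2dk}{|\cE_n|^2}\int_I|\cE_n|^2d\mu\le\frac\pi{\Im\zeta}\int f^2d\mu\ \ \mathbf c^*\Gamma_*(I)\mathbf c .\]
Letting $f\to(2\pi/r)^{1/2}1_{I\cap\Sigma_{\rm ac}}$ in $L^2(\mu)$ gives $|I\cap\Sigma_{\rm ac}|\Im\zeta\le\pi\,\mathbf c^*\Gamma_*(I)\mathbf c$. Write $S_*(k+i0)=X+iY$. Differentiating, we find for almost every $k\in\Sigma_{\rm ac}\cap(0,\beta)$ that
\[Y_{11}|\zeta|^2-2Y_{12}\Re\zeta+Y_{22}\ge\Im\zeta\quad\text{whenever }\Im\zeta>0 .\]
This forces $\det Y\ge\frac14$. If $\lambda_1,\lambda_2$ are the eigenvalues of $Y^{-1/2}XY^{-1/2}$, then
\[\tfrac14=|\det S_*|=\det Y\,|\lambda_1+i|\,|\lambda_2+i|.\]
Hence $X=0$.

Now let $\Sigma$ be a finite union of intervals, with $r>0$ a.e. Since $\int|\psi_n|^2d\mu\le\eta_2$, we have $\max(u_n,0)\to0$ in measure on $\Sigma$. So $U\le0$ a.e.\ on $\Sigma$, and
\begin{equation}\label{U0}
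U=0\quad\text{a.e.\ on }\Sigma\cap[0,\beta].
\end{equation}
These values are vertical boundary limits, by monotone convergence. Let $U'$ be another limit with the same $\Sigma,\hat x,\hat t$, and with $\beta'\ge\beta$. The difference $U'-U$ is bounded in $\Hp$ and vanishes on $i\R$. It is harmonic off $\Sigma\cap[0,\beta']$ and nonnegative a.e.\ on that set. It is subharmonic off $\Sigma\cap[0,\beta]$ and zero a.e.\ on that set. By the maximum principle $U'=U$, so $\beta'=\beta$.

Let $R_\beta=\prod(z^2-b_j^2)^{1/2}$. If $\Gamma_*=0$, then $\Sigma\cap[0,\beta]$ has length zero, and $R_\beta$ is a polynomial. Otherwise $q_*>0$ everywhere, and $(S_*)_{11}$ is a nonzero Herglotz function. Its argument is $\pi/2$ a.e.\ on $\pm(\Sigma\cap[0,\beta])$. In each gap the argument is $0$ or $\pi$, with at most one switch. By the exponential representation of Herglotz functions, $R_\beta(S_*)_{11}$ is rational. It has no poles, since $S_*$ is analytic in the gaps and is $O(1/|\Im z|)$ near $\R$. The other entries follow from \eqref{exp} and $2qS_{12}=2zS_{11}-\partial_xS_{11}$.
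\end{proof}

\section{The elliptic wave, its phase, and proof of Theorems \ref{T2} and \ref{T3}}\label{s5}

From now on \eqref{H} is in force, except in the proof of Theorem \ref{T5}.

\subsection{Identification of the limit}

We first show that $U=\Re\varphi(\cdot\,;\hat x,\hat t)$.

If $\beta\le\eta_1$, then $\rho=0$, because a bounded potential has no atoms. So $U=\Re\hat\theta$ and $\hat x\le4\eta_1^2\hat t$, and we put $\alpha=\eta_1$.

If $\beta>\eta_1$, put $\alpha=\min(\beta,\eta_2)$. The function $\Re\varphi_\alpha$ is harmonic in $\Hp\setminus[\eta_1,\alpha]$ and vanishes on the boundary, and $\varphi_\alpha=\hat\theta+O(1/z)$. By \eqref{U0}, $U=\Re\varphi_\alpha$. Write $\varphi_\alpha=zR(z)b(z)$. Then $b$ is analytic at $\alpha$, and
\[b(\alpha)=\frac{E}{(\alpha^2-\eta_1^2)K}\,\big(\hat x-V(\alpha)\hat t\big).\]
Since $U(\alpha+iy)>0$, we have $b(\alpha)\ge0$. If $\beta\le\eta_2$, then $U<0$ to the right of $\alpha$, so $b(\alpha)=0$. Thus $\alpha=\alpha(\hat x/\hat t)$ in all cases. In particular,
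\begin{equation}\label{growth}
\log|\psi(\kappa;x,t)|=\varphi(\kappa;x,t)+o(|x|+t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to examine local limits. The matrix $RS_*$ is a polynomial: for $\alpha>\eta_1$ by Theorem \ref{T1}, and for $\alpha=\eta_1$ because $\Gamma_*$ is supported on $\{\eta_1\}$. Dropping the star from $q_*$, we read off from \eqref{exp} that
\begin{equation}\label{Sell}
S_*=-\frac1{2R}\begin{pmatrix}zq+\frac12q_x&z^2-c\\z^2-c&zq-\frac12q_x\end{pmatrix},\qquad c=\tfrac12(\alpha^2+\eta_1^2-q^2).
\end{equation}
Since $R(0)=-\alpha\eta_1$, Lemma \ref{basic}(d) gives $c=\alpha\eta_1\cos2w_*$, where $w_*$ is the limit of $w$ modulo $\pi$. That is,
\[\partial_xw_*=q=|\alpha-\eta_1e^{2iw_*}|.\]
For $\alpha>\eta_1$ the solutions of this equation are $w_*=\int_0^{\xi+y}\qe_\alpha$, with $\xi$ constant in $y$. Then $q_{xx}=q(\vb-2q^2)$, and \eqref{mkdv} becomes $q_t=-\vb q_x$. For $\alpha=\eta_1$ the limit is zero or a soliton of height $2\eta_1$.
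\end{proof}

\begin{lemma}\label{bloch}
For real $|z|>\alpha$, the function $e^{-4tzR(z)}\Psi(z;x-\vb t)$ solves \eqref{lax} for the wave $\qe_\alpha$, and $\Psi(z;\xi+\ell)=e^{\ell\gamma(z)}\Psi(z;\xi)$.
\end{lemma}

\begin{proof}
With $q=\qe_\alpha$ in \eqref{Sell}, the identity $\Psi(z)\Psi(-z)^TJ=S_*+\frac12J$ holds at $\xi=0$, hence for all $\xi$. Direct substitution gives $\mathsf B+\vb\mathsf L=-8zR\,S_*J^T$, and $S_*J^T\Psi=\frac12\Psi$. This proves the first claim.

Since $S_*$ is periodic, $\Psi(\pm z)$ are Floquet solutions with reciprocal positive multipliers. Put $\lambda=-q_\xi/2q$. Then $\lambda_\xi=2(\lambda^2-c)$, and $\det S_*=-\frac14$ gives $\lambda_\xi^2=4R(\lambda)^2$. So $\lambda=-\eta_1\operatorname{sn}(2\alpha\xi\,|\,m)$. Now integrate
\[\partial_\xi\log\frac{\Psi_1(z)}{\Psi_2(-z)}=-\frac q{(S_*)_{11}}=\frac{2R(z)}{z-\lambda}\]
over a period; the result is $2\ell\gamma(z)$.
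\end{proof}

\subsection{A lower bound for the wave function}

Let $\mathcal A\subset(\eta_1,\eta_2]$ be compact and $\alpha=\alpha(x/t)\in\mathcal A$. Put $I=[\eta_1,\alpha]$ and $d(z)=\min(\frac12,\dist(z,I))$.

\begin{lemma}\label{lower}
Let $|x|+t$ be large and $y$ bounded, and write $\psi=\psi(\cdot\,;x+y,t)$. For $z\in\overline\Hp\setminus\Sigma$,
\[\frac{|e^{\varphi_\alpha(z;x+y,t)}|}{|\psi(z)|}\le\big|\psi(-z)e^{\varphi_\alpha(z;x+y,t)}\big|\le\frac C{d(z)^{C}}\Big(1+\int\frac{|\psi(k)|\,d\mu(k)}{|k-z|}\Big).\]
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{basic}(a). For the second we discretize $\varphi=\varphi(\cdot\,;x,t)$. By homogeneity and Lemma \ref{pot}, $\varphi=\theta+\int\log\frac{z-s}{z+s}\,d\rho(s)$ with $\rho\ge0$ on $I$ and without atoms. Also $\Re\varphi\le0$ on $\Sigma$, and $\Re\varphi>0$ in the half-strip above $I$.

Let $\nu(s)=\rho([s,\alpha])$, so that $\varphi(s+i0)=i\pi\nu(s)$ on $I$. Choose $k_j$ with $\nu(k_j)=j-\frac12$ for $1\le j<\nu(\eta_1)+\frac12$. Put
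\[\Delta(s)=\#\{j:k_j>s\}-\nu(s)\in[-\tfrac12,\tfrac12],\qquad F(z)=\int_I\frac{\Delta(s)\,ds}{s-z}.\]
Integration by parts gives
\begin{equation}\label{disc}
\log\Big|e^{\theta(z)}\prod_j\frac{z-k_j}{z+k_j}\Big|=\Re\varphi(z)+\Delta(\eta_1)\log\Big|\frac{z-\eta_1}{z+\eta_1}\Big|+\Re\big(F(z)-F(-z)\big).
\end{equation}
Clearly $|F(z)|\le C\log(1/d(z))$. We also need an upper bound on $I$ itself.

The function $F-\log(1+e^{-2\varphi})$ is analytic in the half-strip, and its imaginary part is at most $\pi$ in modulus. That imaginary part vanishes a.e.\ on $I$, because $\pi\Delta=\arg(1+e^{-2\pi i\nu})$. So the function extends by reflection to the strip $\eta_1<\Re z<\alpha$, and its derivative there is at most $C/\dist(\Re z,\partial I)$. At the point $\frac12(\eta_1+\alpha)+i$ it is bounded, since $\Re\varphi$ is large there. As $|1+e^{-2\varphi}|\le2$ on $I$, we conclude that
\[\Re F(k)\le C-C\log\dist(k,\partial I),\qquad k\in I.\]

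Hence, for a large fixed integer $N$, the function
\[P(z)=e^{\theta(z)+yz}\Big(\frac{(z-\eta_1)(z-\alpha)}{(z+\eta_1)(z+\alpha)}\Big)^N\prod_j\frac{z-k_j}{z+k_j}\]
satisfies $|P|\le C$ on $\Sigma$, and $|P(z)|\ge c\,d(z)^C|e^{\varphi_\alpha(z;x+y,t)}|$ in $\Hp$. Here we used \eqref{disc} and the boundedness of $\Re(\gamma(z)-z)$. Now
\[\psi(-z)P(z)-J\int\frac{\psi(k)P(k)}{k-z}\,d\mu(k)\]
is analytic and bounded in $\Hp$. On $i\R$ we have $|\psi|=|P|=1$, so it is bounded there by a uniform constant. The maximum principle finishes the proof.
\end{proof}

\subsection{The Szeg\H{o} function}

Let $\omega^z$ be harmonic measure for $\Hp\setminus I$, restricted to $I$, with the two sides added. Then
\begin{equation}\label{h}
h(z):=-\frac12\int_I\log r\,d\omega^z=\Re\big(H[r](z)+\delta[r]\gamma(z)\big).
\end{equation}
Indeed, for smooth $\log r$ the right side is bounded and harmonic, and has the correct boundary values by the Plemelj formula. This identifies $d\omega^z/dk$ as a continuous function of $(k,\alpha)$ divided by $|R(k)|$, and gives \eqref{h} in general.

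\begin{proof}[Proof of Theorem \ref{T3}(a)]
Take a local limit with $\alpha_n=\alpha(x_n/t_n)\in\mathcal A$ and $\alpha_n\to\alpha$. A subscript $n$ on $I,R,\tau,\ell,\omega,h$ means that $\alpha_n$ is used. By Scheff\'e's lemma, $1_{I_n}\log r/|R_n|$ converges in $L^1$, so $h_n\to h$.

Choose $y$ at a trough of $q_*(\cdot,0)$. In this proof $\psi_n$ and $\varphi_n=\varphi_{\alpha_n}$ are evaluated at $(x_n+y,t_n)$. Define
\[\cD_n=\frac{\psi_{n,1}-\tau_n\psi_{n,2}}{\sqrt{1-\tau_n^2}}\,e^{-\varphi_n}.\]
Here $|\tau_n|<1$ off $\pm I_n$, so the root is single valued. The function $\cD_n$ is analytic and multivalued in $\Hp\setminus I_n$, with single-valued modulus. By Lemma \ref{basic}(a) and \eqref{Sell} at a trough,
\begin{equation}\label{dir}
\psi_ne^{-\varphi_n}=\cD_n\,\big(\Psi(z;0)+o(1)\big)\qquad\text{locally uniformly off }\pm\Sigma .
\end{equation}
On $i\R$ we have $|\cD_n|\le1$ and $|\cD_n|\to1$.

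On $I_n$ we have $|\tau_n|=1$. Put $\zeta_n=\overline{\tau_n(k+i0)}$, so that $\Im\zeta_n=|R_n|/((\alpha_n-\eta_1)k)$ and $|\cD_n|^2=|\cE_n|^2/(2\Im\zeta_n)$. By \eqref{Sell}, $\mathbf c^*d\Gamma_*\mathbf c=\pi^{-1}\Im\zeta\,dk$ for the limit $\zeta$. With Lemma \ref{BS}, this gives, against $C_c(\eta_1,\alpha)$,
\begin{equation}\label{two}
2\pi|\cD_n|^2d\mu\to dk,\qquad|\cD_n|^{-2}dk\to2\pi\,d\mu .
\end{equation}

\emph{Step 1: upper bound.} By subharmonicity,
\[\log|\cD_n(z)|\le h_n(z)+\frac12\int_{I_n}\log\big(r|\cD_n|^2\big)\,d\omega_n^z .\]
On compact subintervals of $(\eta_1,\alpha)$ use $\log X\le X-1$ and the first limit in \eqref{two}. Near the ends, $\log^+(r|\cD_n|^2)$ is bounded in $L^4$ by \eqref{q}, and the density of $\omega^z_n$ is bounded in $L^{3/2}$. So small neighbourhoods of the ends contribute little. Hence $\limsup\log|\cD_n|\le h$, with locally uniform upper bounds.

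\emph{Step 2: the limit.} Lemma \ref{lower} bounds $\cD_n$ on the other side of $i\R$ and near infinity. So a subsequence converges, locally uniformly on the universal cover of $\overline\Hp\setminus I$, to a function $\cD$ with $|\cD|=1$ on $i\R$. In Lemma \ref{lower}, the part of the integral over $k\ge\alpha+\varepsilon$ tends to $0$, because $\Gamma_*$ vanishes there. By \eqref{dir} and continuity, $|\cD|\ge c\,d(z)^C$ off $I$. Thus $u=h-\log|\cD|$ is harmonic in $\Hp\setminus I$, vanishes on $i\R$, and satisfies
\begin{equation}\label{u}
0\le u\le h+C\log(1/d(z)).
\end{equation}

\emph{Step 3: $u$ vanishes inside the band.} Take a rectangle of height $1$ whose base is a compact interval in $(\eta_1,\alpha)$. On the closed rectangle $1/\tau_n$ stays in a compact subset of the upper half-plane, so $|\cD_n|\ge c|\psi_ne^{-\varphi_n}|$ by \eqref{chord}. Hence $-\log|\cD_n|$ is harmonic inside and continuous up to the boundary. By Lemma \ref{lower}, it is at most $C\log(2/\Im z)$ on the three upper sides.

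On the base we use the upper semicontinuity of entropy \cite[Section 5]{KS}: if $f_n\,dk\to\varsigma$ weakly on a compact interval and $g\ge0$ is continuous, then
\[\limsup\int g\log f_n\,dk\le\int g\log\frac{d\varsigma}{dk}\,dk.\]
By the second limit in \eqref{two}, $-\log|\cD|$ is therefore at most the Poisson integral with data $\frac12\log r$ on the base and $C\log(2/\Im z)$ elsewhere. The boundary data of $h$ on the base are $-\frac12\log r$. So $u$ is dominated by a harmonic function vanishing on the open base. By this and by symmetry, $u\to0$ at every point of $(\eta_1,\alpha)$, from both sides.

\emph{Step 4: the endpoints.} Map $\Hp\setminus I$ conformally onto an annulus. The nonnegative function $u$ is the Poisson integral of at most two atoms, at the images of $\eta_1$ and $\alpha$. An atom would give $u\ge c\,d(z)^{-1/2}$ as $z$ approaches that endpoint along $\R\setminus I$. But $h$ is the Poisson integral of an integrable function, so $h=o(d(z)^{-1/2})$ there. By \eqref{u}, $u=0$. Since $\cD\to1$ at infinity, \eqref{h} gives
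\[\cD=e^{H[r]+\delta[r]\gamma}.\]

\emph{Step 5: the phase.} Along a positive loop around $I$, $\gamma$ increases by $2\pi i/\ell$, while $H[r]$ and $\cD_ne^{\varphi_n}$ are single valued. Put $\xi_n=x_n+y-\vb t_n$, with $\vb$ evaluated at $\alpha_n$. Comparing the monodromies of $\cD_n$ and $\cD$, we get
\begin{equation}\label{mono}
\xi_n/\ell_n+\delta[r]/\ell\to0\pmod 1 .
\end{equation}
As $y$ is a trough, this says that $\Xi=x-\vb t+\delta[r]+o(1)$ modulo $\ell$. The formula for $q$ follows from Theorem \ref{T2}.

Next, \eqref{dir}, \eqref{mono} and Lemmas \ref{basic}(a) and \ref{bloch} give, componentwise,
\[\psi(\pm\kappa;x,t)=(1+o(1))\,e^{\pm(H[r](\kappa)-4t\kappa R(\kappa))}\,\Psi\big(\pm\kappa;x-\vb t+\delta[r]\big).\]
This holds first at $(x_n+y,t_n)$, and then at $(x_n,t_n)$ by \eqref{lax}. Apply it to $\mu^\sharp$ and use \eqref{D}. Each component of $\phi$ is a sum of two terms of the same sign, so the resulting error is uniform in $x_0$.
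\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
By Theorem \ref{T2}, the stated convergence means that $\Xi(vt,t)-(v-\vb)t$ converges modulo $\ell$. This function is continuous in $t$, so it then has a finite limit. If $\mathcal S(\alpha)<\infty$, part (a) applies.

Suppose $\mathcal S(\alpha)=\infty$. For $\varepsilon>0$ let $\mu_\varepsilon=\mu+\varepsilon1_\Sigma\,dk/2\pi$. Its Szeg\H{o} integral is finite, so by (a)
\[\Xi_\varepsilon(vt,t)-(v-\vb)t\to\delta[r+\varepsilon]+\ell j_\varepsilon,\qquad j_\varepsilon\in\mathbb Z .\]
If $\varepsilon'=\varepsilon e^{2\eta_1y}$ with $y>0$, then $\mu_\varepsilon\le\mu_{\varepsilon'}\le e^{2ky}\mu_\varepsilon$. Since $w$ increases with the measure,
\[0\le w_{\varepsilon'}(x,t)-w_\varepsilon(x,t)\le w_\varepsilon(x+y,t)-w_\varepsilon(x,t)\le2\eta_2y .\]
So the limit above is continuous in $\varepsilon$, and $j_\varepsilon$ is constant. Now $\Xi\le\Xi_\varepsilon$. Also $\delta[r+\varepsilon]\to-\infty$ as $\varepsilon\to0$, because $\log^+r$ lies in every $L^p$ with $p<\infty$. Hence $\Xi(vt,t)-(v-\vb)t\to-\infty$.
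\end{proof}

\section{The motion of the trial soliton and proof of Theorems \ref{T4} and \ref{T5}}\label{s6}

\subsection{The mean velocity}

The gases $p$ and $q^{\sharp\sharp}$ also satisfy \eqref{H}. Take a local limit of $p$ with $\alpha>\eta_1$. By Lemmas \ref{basic}(a) and \ref{bloch}, $\psi^\sharp(\pm\kappa)$ converge after normalization to the Floquet solutions. Therefore
\begin{equation}\label{lin}
\Lambda(x_n+y,t_n+s)-\Lambda(x_n,t_n)=\gamma(\kappa)(y-\bar vs)+O(1)
\end{equation}
for fixed $y,s$ and large $n$, with $O(1)$ independent of $y$ and $s$. If $\Lambda(x_n,t_n)$ is bounded, then along a subsequence, for some $\xi$ and $\sigma$,
\begin{equation}\label{loc}
\tilde q(x_n+y,t_n+s)\to\cQ_\alpha\big(\xi+y-\vb s,\ \sigma-4\kappa R(\kappa)s\big)\quad\text{in }C^\infty_{\rm loc}.
\end{equation}
Lemma \ref{bloch} also gives
\begin{equation}\label{per}
\cQ_\alpha(\xi+\ell,\sigma-\ell\gamma(\kappa))=\cQ_\alpha(\xi,\sigma).
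\end{equation}
We write $\Theta(\xi,\sigma)$ for the angle of the vector $\phi$ in the definition of $\cQ_\alpha$. It satisfies $\Theta_\sigma=2e^{2\sigma}/|\phi|^2>0$.

\begin{lemma}\label{tall}
There is $c>0$, locally uniform in $\alpha\in(\eta_1,\eta_2]$, such that $\sup_\xi\cQ_\alpha(\xi,\sigma)\ge\alpha+\eta_1+c$ for all $\sigma\in\R$.
\end{lemma}

\begin{proof}
The function $\cQ_\alpha(\cdot,-\infty)$ is a local limit of $q$, hence a translate of $\qe_\alpha$. At its crests, Lemma \ref{darb} and \eqref{Sell} give
\[\tan\Theta(\xi,-\infty)=\frac{(\alpha+\eta_1)\kappa}{\kappa^2+\alpha\eta_1+R(\kappa)}<1 .\]
As $\xi\to-\infty$, $\Theta(\xi,\sigma)-\Theta(\xi,-\infty)$ is positive and tends to $0$. So at crests far to the left $\Theta(\xi,-\infty)<\Theta(\xi,\sigma)<\pi/4$, and $\cQ_\alpha(\xi,\sigma)>\alpha+\eta_1$. The supremum is lower semicontinuous in $(\alpha,\sigma)$ and periodic in $\sigma$, which gives the uniform bound.
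\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
By \eqref{growth} for $\mu^\sharp$,
\[\Lambda=\varphi(\kappa;x,t)-\kappa x_0+o(|x|+t),\]
and $\varphi_x=\gamma(\kappa)$ is bounded below by a positive constant. Hence $\Lambda$ vanishes at some point $\bar x+o(t)$. By \eqref{loc} and Lemma \ref{tall}, near that point $\tilde q$ exceeds $\alpha+\eta_1+c/2$.

If $\varepsilon$ is small, Theorem \ref{T2} bounds $q$ and $q^{\sharp\sharp}$ by $\alpha+\eta_1+c/4$ on $|x-\bar x|\le\varepsilon t$. By \eqref{tails}, every maximizer satisfies $|\Lambda|\le C$, and so $\xp=\bar x+o(t)$. By \eqref{lin} with $s=0$, $\Lambda$ grows linearly in $x$ across this window, up to bounded errors. The set $\{|\Lambda|\le C\}$ therefore has bounded diameter there. Now \eqref{lin} with $y=\bar vs$ gives the bound on $\xp(t+s)-\xp(t)$. The last claim follows from \eqref{loc} and \eqref{per}, since $4\kappa R(\kappa)T=\ell\gamma(\kappa)$.
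\end{proof}

\subsection{The threshold for a single peak}

Let $\Theta_x=\kappa\sin2\Theta-p$. Put $a=\kappa\sin2\Theta$, $b=\kappa\cos2\Theta$ and $Q=2a-p$. Then $a_x=2b(a-p)$ and $b_x=-2a(a-p)$, so
\begin{equation}\label{Qx}
\begin{gathered}
Q_x=4b(a-p)-p_x,\\
-Q_{xx}=8a(a-p)^2+8b^2(a-p)+p_{xx}\quad\text{where }Q_x=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{peak}
Let $0\le B<A<\kappa$ with $8\kappa(\kappa-A)^2>A(A^2-B^2)$. Suppose that on $\R$
\[B\le p\le A,\qquad p_x^2\le(A^2-p^2)(p^2-B^2),\qquad p_{xx}\ge-A(A^2-B^2),\]
and that $\Theta:\R\to[0,\frac\pi2]$ takes the value $\frac\pi4$. Then $Q$ has a unique global maximum. It is nondegenerate, and $b^2<a(a-p)$ there.
\end{lemma}

\begin{proof}
Since $\kappa>A$, the angle $\Theta$ crosses $\pi/4$ exactly once, upwards, at a point $x_*$. This point belongs to $Z=\{Q\ge2\kappa-A\}$. Put $e=\kappa-A$ and $d=(A-p)/2\le A/2$. On $Z$,
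\[a\ge\kappa-d,\qquad a-p\ge e+d,\qquad p_x^2\le4dA(A^2-B^2)\le32d\kappa e^2,\]
and the last inequality is strict if $d>0$. The functions $(2\kappa-d)(e+d)^2$ and $(\kappa-d)(e+d)^2$ increase on $0\le d\le A/2$.

At a point $x\ne x_*$ with $Q=2\kappa-A$ we have $d>0$ and $b^2=d(2\kappa-d)$. Thus
\[16b^2(a-p)^2=16d(2\kappa-d)(e+d)^2\ge32d\kappa e^2>p_x^2 .\]
So at such points $Q_x$ has the sign of $b$: positive for $x<x_*$, negative for $x>x_*$. It follows that $Z$ is an interval. It is compact, because $\Theta_x\ge e$ on it.

At any critical point in $Z$, \eqref{Qx} gives $-Q_{xx}\ge8\kappa e^2-A(A^2-B^2)>0$. So there is exactly one, and it is the global maximum. At that point
\[16a(a-p)^3\ge8\kappa(e+d)^3>32d\kappa e^2\ge p_x^2=16b^2(a-p)^2,\]
which is the last claim.
\end{proof}

For the exact solution, suppose that $\sup p(\cdot,t)\le A<\kappa$. The polar angle $\omega$ of $\psi^\sharp(\kappa)$ satisfies $\omega_x=p-\kappa\sin2\omega$ and tends to $0$ as $x\to-\infty$. So $\omega\le\frac12\arcsin(A/\kappa)$, and
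\begin{equation}\label{Lx}
\Lambda_x=\kappa\cos2\omega\ge\sqrt{\kappa^2-A^2}.
\end{equation}
Also $\Theta\to0$ as $x\to-\infty$, and $\Theta+\omega\to\frac\pi2$ as $x\to+\infty$. Hence $\Theta$ takes the value $\frac\pi4$.

\begin{proof}[Proof of Theorem \ref{T5}]
By Lemma \ref{basic}(c) for $p$, Lemma \ref{peak} applies with $A=2\eta_2$ and $B=0$ as soon as $\kappa>2\eta_2$ and $\kappa(\kappa-2\eta_2)^2>\eta_2^3$. This means $\kappa>\frac{3+\sqrt5}2\eta_2$. If $\mu=\delta_{\eta_2}$ and $\eta_2<\kappa<\frac{3+\sqrt5}2\eta_2$, the two-soliton solution $\tilde q$ is even with two equal humps at the moment of collision \cite[Section 2.3]{ANW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
By Theorem \ref{T2}, the suprema of $p$, $q$ and $q^{\sharp\sharp}$ are at most $\eta_1+\eta_2+o(1)$, and $\eta_1+\eta_2<\kappa$. At the point where $\Theta=\pi/4$, we have $\tilde q\ge2\kappa-\eta_1-\eta_2-o(1)$, which is larger by a fixed amount. By \eqref{tails} and \eqref{Lx}, global maximizers exist, satisfy $|\Lambda|\le C$, and lie within a bounded distance of that point.

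Take any $t_n\to\infty$, any values of $x_0$, and a local limit centred at that point. The limit of $p$ satisfies the hypotheses of Lemma \ref{peak} with $A=\alpha+\eta_1$ and $B=\alpha-\eta_1$; this includes $\alpha=\eta_1$. The condition on $\kappa$ there reads $\kappa>\kappa_*(\alpha)$. It holds because $\kappa_*$ is increasing: with $\kappa_*=A+e$, equation \eqref{cubic} is $2(1+e/A)e^2=\alpha\eta_1$. So the limit profile has a unique nondegenerate global maximum. By $C^2$ convergence, so does $\tilde q(\cdot,t_n)$ for large $n$. This gives $t_0$, and the implicit function theorem gives smoothness.

Let $0\le t\le t_0$ and $x_0\to-\infty$. On $x\le x_0/2$, $\tilde q$ is $C^2$-close to the free soliton, of height $2\kappa$. On $x\ge x_0/2$, $\Lambda\to\infty$ uniformly, so $\tilde q\le2\eta_2+o(1)$. The conclusion thus extends to these times.

When $\bar x/t\in\mathcal V$, the bound $|\Lambda|\le C$ places the global maximizer at $\bar x+o(t)$, so it is $\xp$. By \eqref{loc}, its translates converge in $C^1_{\rm loc}$ to the path of the unique maximum of the limit. Then \eqref{per} gives the average over $T$, and
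\[\dot x_{\rm peak}=\vb+4\kappa R(\kappa)\frac{\cQ_{\xi\sigma}}{\cQ_{\xi\xi}}+o(1),\qquad\cQ_{\xi\sigma}=8\big(b^2-a(a-p)\big)\Theta_\sigma .\]
By Lemma \ref{peak}, both derivatives are negative at the maximum. Hence $\dot x_{\rm peak}>\vb$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
At $\alpha=\eta_2$, the velocity $\bar v$ increases with $\kappa$ and tends to $v_2$ as $\kappa\downarrow\eta_2$. So for fixed $x_0$ and large $t$, the curve $\bar x$ lies in the region $\alpha=\eta_2$. Put $A=\eta_2+\eta_1$ and $B=\eta_2-\eta_1$. By Lemma \ref{tall} and \eqref{tails}, global maximizers exist and satisfy $|\Lambda|\le C$, so part (i) applies to them.

Suppose that they can be chosen continuously for all large $t$. Since $\bar v>\vb$, the chosen point sweeps a whole period of the background within a bounded time. By \eqref{loc} and the intermediate value theorem, some $\cQ_{\eta_2}(\cdot,\sigma)$ has a global maximum at a point where $p=A$ and $p_x=0$. By \eqref{Qx}, either $a=A$ or $b=0$ there.

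If $a=A$, the maximum equals $A$, contrary to Lemma \ref{tall}. If $b=0$, then
\[Q_{xx}=A(A^2-B^2)-8\kappa(\kappa-A)^2 .\]
This is positive at $\kappa=\eta_2$, increases on $[\eta_2,A]$, and stays positive up to $\kappa_*(\eta_2)$. So the point is a strict local minimum, again a contradiction.
\end{proof}

\begin{remark}
The curve $x^*(t)$ of \cite[Section 6.2]{G} is found by maximizing along lines of constant background phase. In our notation it is the curve $\Theta=\pi/4$, on which $\tilde q_x=-p_x$. It stays within a bounded distance of the spatial maximum but in general differs from it. This is why our instantaneous velocity differs from the one in \cite{G}, while the average is the same.
\end{remark}

\end{document}
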